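\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\G}{\Gamma}
\newcommand{\dl}{\delta}
\newcommand{\ka}{\kappa}
\newcommand{\lam}{\lambda}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Le}{\mathrm{L}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\enorm}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

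\title{Sharp Error Estimates and an Edge Correction for the Leontovich Condition on Nonsmooth Conductors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, we determine the accuracy of the Leontovich impedance condition for three-dimensional electromagnetic scattering by a nonsmooth conductor with small skin depth $\dl$. For every Lipschitz conductor, its error in the far field and in the absorbed power is $o(\dl)$. For a polyhedron with smallest dihedral angle $\alpha$, the next term is an integral over the edges of size $\dl^{2\lam}$, $\lam=\pi/(2\pi-\alpha)$. This requires a condition on the vertices, which we verify for all convex polyhedra with $\alpha\le5\pi/6$. For relative permeability at least $0.85$, it is proved that the Leontovich condition gives this term a wrong coefficient. It underestimates the loss, and its error on a cube is exactly of order $\dl^{4/3}$. Finally, we show that a local and passive modification of the impedance near the edges removes this error term.
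\end{abstract}

\section{Introduction}

Let $D\subset\RR^3$ be a bounded Lipschitz domain occupied by a good conductor, with boundary $\G$ and connected exterior $\Om$. Let $\nu$ be the unit normal on $\G$ pointing into $D$. When the conductor is illuminated by a plane wave $E^i=a\,e^{ik\,d\cdot x}$, with $|a|=|d|=1$ and $a\cdot d=0$, the electric field solves
\begin{equation}\label{eq:model}
\curl(\mu^{-1}\curl E)+\beta E=0\ \text{ in }\RR^3,\qquad
(\mu,\beta)=\begin{cases}(1,-k^2)&\text{in }\Om,\\ (m,\ka^2/m)&\text{in }D,\end{cases}
\end{equation}
and $E-E^i$ satisfies the Silver--M\"uller radiation condition. The wavenumber $k>0$ and the relative permeability $m>0$ are fixed. The complex number $\ka$ is large, and we assume
\begin{equation}\label{eq:sector}
-\theta_0\le\arg\ka\le0,\qquad \dl:=|\ka|^{-1}\to0,
\end{equation}
with a fixed $\theta_0<\pi/2$. For a metal, $\arg\ka\to-\pi/4$ and $\sqrt2\,\dl$ is the usual skin depth. For a London superconductor, $\ka$ is real.

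\smallskip

The field in $D$ is confined to a layer of width $\dl$. To avoid resolving this layer, one solves in $\Om$ only and imposes the Leontovich condition \cite{Leontovich,Rytov}
\begin{equation}\label{eq:leon}
E_T=z\,\nu\times\curl E\ \text{ on }\G,\qquad z:=m/\ka,
\end{equation}
where $E_T$ is the tangential component. For smooth $\G$ this approximation is well understood. Haddar, Joly, and Nguyen \cite{HJN} justified a full expansion in powers of $\dl$ and showed that the error of \eqref{eq:leon} is $O(\dl^2)$, compared with $O(\dl)$ for a perfect conductor. The influence of curvature is studied in \cite{CDFP}. For Lipschitz $\G$, Caloz, Dauge, and P\'eron \cite{CDP} proved a priori bounds that are uniform in $\dl$, but the expansions need a smooth interface.

\smallskip

Most conductors in applications have edges. There the surface current of the perfect conductor is unbounded, and the layer is not one-dimensional. Modified impedances were proposed in \cite{Deeley,Dauge12}, and a numerical treatment of corners in \cite{DHJ}. The closest work to ours is that of Buret et al.\ \cite{Buret}, who derived heuristically, and tested numerically, a two-term multiscale expansion for the two-dimensional eddy current problem near a corner. The corner singularities at fixed $\dl$ are analyzed in \cite{Dauge14}. As pointed out in \cite{HAL}, the proposed corner modifications come without proofs. To our knowledge, three questions have remained open for Maxwell's equations: whether \eqref{eq:leon} is valid on a nonsmooth conductor, how large its error is at an edge, and whether a local impedance can remove that error.

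\smallskip

The purpose of this paper is to answer these questions. First, \eqref{eq:leon} reproduces the term of order $\dl$ in the far field and in the absorbed power for every Lipschitz conductor (Theorem \ref{th:lip}). Second, let $D$ be a polyhedron with smallest dihedral angle $\alpha$, whose vertices are less singular than its sharpest edges. Then the next term has order $\dl^{2\lam}$ with $\lam=\pi/(2\pi-\alpha)$ (Theorem \ref{th:poly}), and for $m\ge0.85$ its coefficient is strictly larger for \eqref{eq:model} than for \eqref{eq:leon}. Third, there is then a number $b>0$, depending only on $\alpha$ and $m$, such that the condition
\begin{equation}\label{eq:corr}
E_T=z_b\,\nu\times\curl E,\qquad z_b:=z\,(1+e^{-b\ka r}),\qquad r:=\text{distance to the edges},
\end{equation}
has error $o(\dl^{2\lam})$ (Theorem \ref{th:main}).

\smallskip

No expansion in normal coordinates is used. Inside the conductor we construct an electric field and, separately, an auxiliary magnetizing field, and we bound the error by their two constitutive residuals. For positive coefficients, these residuals give the joint energy error of the two fields exactly; see Cai, Cao, and Falgout \cite[Theorem 4.2]{CCF}, and the earlier bounds of Repin \cite{Repin} and of Prager and Synge \cite{PS}. Section \ref{sec:aux} contains the version that we need for the indefinite problem \eqref{eq:model}. Section \ref{sec:wedge} compares the models on a plane wedge. The main theorems are proved in Section \ref{sec:main}, and Section \ref{sec:ex} applies them to convex polyhedra.

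\section{Scattering Problem and The Impedance Approximation}

We write $\norm{\cdot}_U$ for the $L^2$ norm on $U$. All products $u\cdot v$ are bilinear. Constants are independent of $\ka$, and $o(\cdot)$ is uniform in the sector \eqref{eq:sector}. Fix a ball $B_R\supset\overline D$ centered at the origin, and set $B=B_{2R}$ and $G=\Om\cap B$. A field is called \emph{outgoing} if it solves $\curl\curl w=k^2w$ for $|x|>R$ and satisfies the radiation condition. Its far field is denoted by $\cF w$. Fix a smooth cutoff $\chi$ with $0\le\chi\le1$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$, and let $\chi_t=\chi(\cdot/t)$.

The \emph{transmission model} \eqref{eq:model} is posed in $H_{\rm loc}(\curl;\RR^3)$, with
\[
\cA(u,v)=\int_{\RR^3}\mu^{-1}\curl u\cdot\curl v+\beta\,u\cdot v,\qquad
\enorm v^2=\norm{\curl v}_B^2+\norm v_G^2+\dl^{-2}\norm v_D^2 .
\]
The \emph{impedance model} \eqref{eq:corr}, for a fixed $b\in(0,\infty]$, has
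\[
\begin{aligned}
\cA(u,v)&=\int_\Om(\curl u\cdot\curl v-k^2u\cdot v)+\int_\G z_b^{-1}u_T\cdot v_T,\\
\enorm v^2&=\norm{\curl v}_G^2+\norm v_G^2+\dl^{-1}\norm{v_T}_\G^2 .
\end{aligned}
\]
It is posed for fields in $H_{\rm loc}(\curl;\overline\Om)$ with $v_T\in L^2(\G)$, among which smooth fields are dense \cite[Theorem 3.54]{Monk}. The value $b=\infty$ means $z_b=z$, which is the Leontovich model. Finite $b$ is used only for polyhedra. Superscripts $\tr$, $b$, and $\Le$ distinguish the models when necessary.

The impedance is passive. More precisely,
\begin{equation}\label{eq:passive}
-2\theta_0\le\arg z_b^{-1}\le0,\qquad C^{-1}\le\dl\,|z_b^{-1}|\le C .
\end{equation}
Indeed, $2m/z_b=\ka+\ka\tanh\ka l$ with $l=br/2$. The function $\tanh$ is bounded in the sector, and $\ka\tanh\ka l=\int_0^l(|\partial_t\phi|^2+\ka^2|\phi|^2)\,dt$ for $\phi=\cosh\ka t/\cosh\ka l$.

\begin{theorem}\label{th:stab}
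In each model the following holds for small $\dl$. Let $\ell$ be a linear functional with finite dual norm $\norm\ell_*$ with respect to $\enorm\cdot$, such that $\ell(v)=0$ if $v=0$ in $B_R$. Then there is a unique outgoing $w$ with $\cA(w,v)=\ell(v)$ for all compactly supported $v$, and $\enorm w\le C\norm\ell_*$.
\end{theorem}

\begin{proof}
See Appendix \ref{app:stab}. Related bounds on bounded domains are in \cite{CDP,HJN}.
\end{proof}

\subsection{Surface currents}

Let $J$ be the space of tangential fields $j\in L^2(\G)$ with $\dv_\G j\in L^2(\G)$, and set
\[
\norm j_{J,\dl}=\norm j_\G+\dl\norm{\dv_\G j}_\G .
\]

\begin{lemma}\label{lem:trace}
For $j\in J$, the pairing $\pair jv=\int_\G j\cdot v$ extends from smooth fields to the energy space of each model, and $|\pair jv|\le C\dl^{1/2}\norm j_{J,\dl}\enorm v$.
\end{lemma}

\begin{proof}
For the impedance model this is the Cauchy--Schwarz inequality. For the transmission model, a partition of unity reduces the claim to $j$ supported in a Lipschitz chart with inward transversal direction $n_0$. For smooth $v$,
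\[
\pair jv=-\int_0^{2\dl}\partial_t\Big(\chi_\dl(t)\int_\G j(y)\cdot v(y+tn_0)\,dS\Big)dt,
\qquad \partial_tv=\curl v\times n_0+\nabla(v\cdot n_0).
\]
Integrating the gradient by parts on $\G$ gives
\[
|\pair jv|\le C\dl^{1/2}\big(\norm j_\G(\dl^{-1}\norm v_D+\norm{\curl v}_D)+\norm{\dv_\G j}_\G\norm v_D\big).\qedhere
\]
\end{proof}

For $j\in J$, let $w[j]$ be the solution in Theorem \ref{th:stab} with $\ell=\pair j\cdot$. Define
\begin{equation}\label{eq:ZQ}
Z(j,j')=\pair{j'}{w[j]},\qquad Q(j,j')=Z(j,j')-z\int_\G j\cdot j' .
\end{equation}
Both forms are bounded by $C\dl\norm j_{J,1}\norm{j'}_{J,1}$. Primes always mark a second field and never denote derivatives.

Let $E_0$ be the total field for the perfect conductor, that is, with $\nu\times E_0=0$ on $\G$. This problem is well posed \cite[Chapter 10]{Monk}. Set
\[
H_0=\curl E_0,\qquad j=\nu\times H_0 .
\]
By a theorem of Costabel \cite{Costabel}, a field in $H(\curl)\cap H(\dv)$ on a Lipschitz domain whose normal or tangential trace vanishes has its full trace in $L^2$, with a norm bound. Applying this locally to $H_0$ and $E_0$, and using $\dv_\G j=-k^2\nu\cdot E_0$, we get $j\in J$. The currents of all plane waves form a compact subset of $J$.

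Let $\cF^\bullet$, $\bullet\in\{\tr,b,\Le\}$, and $\cF_0$ be the scattered far fields of the models and of the perfect conductor. Up to a fixed factor, the absorbed powers are
\[
P^\tr=-\Im(\ka^2/m)\norm E_D^2,\qquad P^b=-\int_\G\Im(z_b^{-1})|E_T|^2 .
\]

\begin{prop}\label{pr:rep}
Let $j'$ be the current of the plane wave $a'e^{-ik\hat x\cdot x}$. In each model,
\begin{equation}\label{eq:rep}
4\pi\,a'\cdot(\cF^\bullet-\cF_0)(\hat x)=Z(j,j'),\qquad P^\bullet=\Im Z(j,\bar j)+O(\dl^2).
\end{equation}
\end{prop}

\begin{proof}
Extend $E_0$ by zero to $D$. Green's formula gives $\cA(E_0,v)=-\pair jv$, so $E=E_0+w$ with $w=w[j]$. With $n=x/|x|$, the Stratton--Chu formula reads
\[
4\pi\,a'\cdot\cF w(\hat x)=\int_{\partial B}(n\times\curl w)\cdot E'-(n\times\curl E')\cdot w,\qquad E'=a'e^{-ik\hat x\cdot x}.
\]
This integral vanishes for two outgoing fields, so $E'$ may be replaced by the total field $E_0'$. Green's formula in $G$ then turns it into $\pair{j'}w$. Testing the equation for $w$ with $\bar w$ on large balls gives $P^\bullet=\Im\pair{\bar j}w-k\norm{\cF w}_{S^2}^2$. The last term is $O(\dl^2)$ by the first identity.
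\end{proof}

\section{Auxiliary Magnetizing Field in the Conductor}\label{sec:aux}

\subsection{Residual bounds}

The second estimate in the next lemma expresses the stationarity of the reaction \cite{Rumsey}. The quantity $\eta$ is equivalent to the estimator of \cite{CCF}, restricted to the conductor and weighted with $|\beta|$.

\begin{lemma}\label{lem:res}
Let $j,j'\in J$, and let $u,u'$ be fields in the energy space with compact support in $B_R$. Set $\ell=\pair j\cdot-\cA(u,\cdot)$ and $\ell'=\pair{j'}\cdot-\cA(u',\cdot)$. Then $\enorm{w[j]-u}\le C\norm\ell_*$ and
\begin{equation}\label{eq:stat}
|Z(j,j')-\pair j{u'}-\pair{j'}u+\cA(u,u')|\le C\norm\ell_*\norm{\ell'}_* .
\end{equation}
In the transmission model, every $h\in H^1(D)^3$ with $\nu\times h\in J$ gives
\begin{equation}\label{eq:res}
\begin{gathered}
\norm\ell_*\le C\big(\eta+\dl^{1/2}\norm{j-\nu\times h}_{J,\dl}+\norm u_{H(\curl;\Om)}\big),\\
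\eta^2:=\norm{h-m^{-1}\curl u}_D^2+\dl^2\norm{\curl h+\beta u}_D^2 .
\end{gathered}
\end{equation}
In the impedance model,
\begin{equation}\label{eq:resimp}
\norm\ell_*\le C\big(\dl^{1/2}\norm{j-z_b^{-1}u_T}_\G+\norm u_{H(\curl;\Om)}\big).
\end{equation}
\end{lemma}

\begin{proof}
The first bound is Theorem \ref{th:stab}. Since $\cA(w[j],u')=\pair j{u'}$, the expression in \eqref{eq:stat} equals $\ell'(w[j]-u)$. Green's formula in $D$ gives $\pair{\nu\times h}v=\int_Dh\cdot\curl v-\curl h\cdot v$, and hence
\[
\begin{aligned}
\ell(v)={}&\pair{j-\nu\times h}v-\int_\Om(\curl u\cdot\curl v-k^2u\cdot v)\\
&+\int_D(h-m^{-1}\curl u)\cdot\curl v-(\curl h+\beta u)\cdot v .
\end{aligned}
\]
With Lemma \ref{lem:trace}, this proves \eqref{eq:res}. The bound \eqref{eq:resimp} is immediate.
\end{proof}

Let $\rho=\dist(\cdot,\Om)$. For profiles $p,g\in H^1$ supported in $B_R$, we take
\begin{equation}\label{eq:trial}
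u=z\,p\,e^{-\ka\rho},\qquad h=g\,e^{-\ka\rho}.
\end{equation}
Then $u=zp$ in $\Om$, and in $D$
\begin{equation}\label{eq:two}
\begin{aligned}
h-m^{-1}\curl u&=e^{-\ka\rho}\,(g+\nabla\rho\times p-\ka^{-1}\curl p),\\
\curl h+\beta u&=\ka\, e^{-\ka\rho}\,(p-\nabla\rho\times g+\ka^{-1}\curl g).
\end{aligned}
\end{equation}

\subsection{Localization on a polyhedron}

Let $D$ be a Lipschitz polyhedron, $S$ the union of its closed edges, and $r=\dist(\cdot,S)$. For a field $Y$ on $G$ that is $H^1$ away from $S$ and has $\nu\times Y\in J$, define
\begin{equation}\label{eq:N}
N_\dl(Y)^2=\int_G\frac{\dl^2r}{\dl+r}\Big(|\nabla Y|^2+\frac{|Y|^2}{r^2}\Big)+\dl^3\norm{\dv_\G(\nu\times Y)}_\G^2 .
\end{equation}

\begin{lemma}\label{lem:loc}
Let $j=\nu\times Y$ and $j'=\nu\times Y'$. In each model,
\[
|Q(j,j')|\le C\,N_\dl(Y)\,N_\dl(Y').
\]
Moreover, there is a field $u$ supported in $B_R$ with $\enorm{w[j]-u}\le CN_\dl(Y)$ and $\norm u_\Om\le C\dl\norm Y_G$.
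\end{lemma}

\begin{proof}
For each face $F$, consider the lens $\{y+t\nu_F:\ y\in F,\ |t|<2c_0r(y)\}$. For small $c_0$ the lenses are disjoint and lie in $B_R$. In each of them $\rho=\max(t,0)$, and $r$ is comparable to $r(y)$. Let $\zeta=1-\chi_\dl(r)$ on $\G$. In each lens set
\[
p(y+t\nu_F)=\zeta(y)\,\chi\Big(\frac{|t|}{c_0r(y)}\Big)\,\nu_F\times Y(y-|t|\nu_F),\qquad g=p\times\nu_F,
\]
and let $p=g=0$ elsewhere. On the support of $p$ we have $r\ge c\dl$, and the gradients of both cutoffs are $O(1/r)$. Together with the one-dimensional trace inequality on the normal segments, this gives
\begin{equation}\label{eq:pN}
\dl^2\big(\norm p_{H^1}^2+\norm g_{H^1}^2\big)+\dl^2\int_\G\frac{|j|^2}{\dl+r}\le CN_\dl(Y)^2 .
\end{equation}
Define $u,h$ by \eqref{eq:trial}, and $u',h'$ likewise.

Consider the transmission model. In \eqref{eq:two} only the terms with $\curl p$ and $\curl g$ remain, so $\eta\le CN_\dl(Y)$. Also $j-\nu\times h=(1-\zeta)j$ is supported in $\{r\le2\dl\}$, and $|\nabla_\G\zeta|\le C/\dl$. Hence \eqref{eq:res} and \eqref{eq:pN} give $\norm\ell_*\le CN_\dl(Y)$. Since $p$ and $p'$ are orthogonal to $\nu_F$, we have $(\nu_F\times p)\cdot\curl p'=p\cdot\partial_tp'$. The integrand of $\cA(u,u')$ in $D$ is therefore
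\[
\frac{z^2}m\Big(e^{-2\ka t}\curl p\cdot\curl p'-\ka\,\partial_t(e^{-2\ka t}p\cdot p')\Big).
\]
Integrating in $t$ gives $\cA(u,u')=z\int_\G\zeta^2j\cdot j'+O(N_\dl(Y)N_\dl(Y'))$. By \eqref{eq:stat},
\[
Q(j,j')=-z\int_\G(1-\zeta)^2j\cdot j'+O(N_\dl(Y)N_\dl(Y')),
\]
and \eqref{eq:pN} bounds the integral.

In the impedance model, $j-z_b^{-1}u_T=(1-\zeta z/z_b)j$, and the factor $(1-\zeta)^2$ above becomes $1-2\zeta+\zeta^2z/z_b$. Both factors are $O(e^{-cr/\dl})$. Since $\dl e^{-cr/\dl}\le C\dl^2/(\dl+r)$, the claim follows from \eqref{eq:resimp}, \eqref{eq:stat}, and \eqref{eq:pN}.
\end{proof}

\subsection{Singularities of the limit field}

For an edge $e$, let $\alpha_e$ be the dihedral angle of $D$ and $\lam_e=\pi/(2\pi-\alpha_e)$. Set
\[
\alpha=\min_e\alpha_e\in(0,\pi),\qquad \lam=\min_e\lam_e\in(\tfrac12,1),
\]
and call $e$ \emph{critical} if $\alpha_e=\alpha$. Near $e$ we use cylindrical coordinates $(r,\vartheta,s)$ in which $\Om=\{0<\vartheta<\pi/\lam_e\}$. The function $\psi_e=\lam_e^{-1}r^{\lam_e}\cos\lam_e\vartheta$ satisfies $\nu\times\nabla\psi_e=r^{\lam_e-1}e_s$ on both adjacent faces, where $e_s$ is the unit vector along the edge.

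For a vertex $v$, define $\sigma_v>1/2$ by letting $\sigma_v^2-1/4$ be the first positive Neumann eigenvalue of the spherical polygon cut out by the cone of $\Om$ at $v$. Let $\sigma_*=\min_v\sigma_v$. The singularities of $H_0$ are described in \cite{CD}. We need the following form of this description.

\begin{prop}\label{pr:reg}
For each edge with $\alpha_e<\pi$ there is a unique intensity factor $K_e\in H^1_{\rm loc}(e)$ such that $H_0-K_e(s)\nabla\psi_e$ is $H^1$ near each interior point of $e$. If $1/2<\sigma\le\lam$ and $\sigma<\sigma_*$, then
\begin{equation}\label{eq:reg}
N_\dl(H_0)\le C\dl^\sigma\norm{E_0}_{H(\curl;\Om\cap B_{3R})}.
\end{equation}
Suppose $\lam<\sigma_*$. Then $\norm{K_e}_e\le C\norm{E_0}_{H(\curl;\Om\cap B_{3R})}$ on critical edges. For $K_e^\sharp\in C_c^\infty(e)$ and sufficiently small $r_1$, the field $Y^\sharp=\sum_{e\ \rm critical}K_e^\sharp(s)\chi_{r_1}(r)\nabla\psi_e$ satisfies
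\begin{equation}\label{eq:approx}
\limsup_{\dl\to0}\dl^{-\lam}N_\dl(H_0-Y^\sharp)\le C\sum_{e\ \rm critical}\norm{K_e-K_e^\sharp}_e,
\end{equation}
with $C$ independent of $K_e^\sharp$ and $r_1$.
\end{prop}

\begin{proof}
See Appendix \ref{app:reg}.
\end{proof}

\section{Auxiliary Problem on a Wedge}\label{sec:wedge}

Let $\Sigma\subset\RR^2$ be a sector of opening $\alpha\in(0,\pi)$, with complement $\Sigma^c$ and boundary $\Lambda$. Let $r$ be the distance to its tip and $f_*=r^{\lam-1}$. With $\mu=m$ in $\Sigma$ and $\mu=1$ in $\Sigma^c$, the plane versions of the models are
\[
A^\tr(\Phi,\Psi)=\int_{\RR^2}\mu^{-1}\nabla\Phi\cdot\nabla\Psi+\frac{\ka^2}m\int_\Sigma\Phi\Psi,\qquad
A^b(\Phi,\Psi)=\int_{\Sigma^c}\nabla\Phi\cdot\nabla\Psi+\int_\Lambda z_b^{-1}\Phi\Psi .
\]
Their spaces consist of the locally $H^1$ functions for which
\[
\enorm\Psi^2=\norm{\nabla\Psi}_{\RR^2}^2+\dl^{-2}\norm\Psi_\Sigma^2,\quad\text{respectively}\quad
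\enorm\Psi^2=\norm{\nabla\Psi}_{\Sigma^c}^2+\dl^{-1}\norm\Psi_\Lambda^2,
\]
is finite. In both cases $\norm\Psi_\Lambda\le C\dl^{1/2}\enorm\Psi$. By \eqref{eq:passive} and its complex conjugate, the forms are coercive for all $\Re\ka>0$, uniformly in closed subsectors. For compactly supported $f\in L^2(\Lambda)$, let $W[f]$ solve $A(W[f],\Psi)=\int_\Lambda f\Psi$ for all $\Psi$, and set
\[
q(f,f')=\int_\Lambda f'\,W[f]-z\int_\Lambda ff',\qquad
n_\dl(f)^2=\dl^2\int_\Lambda\frac{|f|^2+r^2|\partial_rf|^2}{\dl+r}.
\]

\begin{lemma}\label{lem:plane}
In each model, $|q(f,f')|\le Cn_\dl(f)n_\dl(f')$. There is a function $U$ with $U=z\zeta f$ on $\Lambda$ and
\begin{equation}\label{eq:planeU}
\enorm{W[f]-U}+\norm{\nabla U}_{\Sigma^c}\le Cn_\dl(f).
\end{equation}
The constants are uniform for $b\ge b_0>0$. The form $q$ extends by continuity to all $f$ with $n_\dl(f)<\infty$, and
\begin{equation}\label{eq:c}
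q^\bullet(f_*,f_*)=c^\bullet\,\ka^{-2\lam},
\end{equation}
where $c^\bullet$ is real and depends only on $\alpha$, $m$, and the model.
\end{lemma}

\begin{proof}
Extend $\zeta f$ into a lens around each ray by $p=\zeta f\,\chi(|t|/c_0r)$, where $\zeta$, $f$, and $r$ are evaluated on the ray. Let $U=zpe^{-\ka\rho}$. Then $\dl\norm{\nabla p}\le Cn_\dl(f)$. In the transmission model, integration in $t$ gives
\[
\begin{aligned}
\int_\Lambda f\Psi-A(U,\Psi)&=\int_\Lambda(1-\zeta)f\Psi-\int_\Sigma e^{-\ka\rho}(\Psi\,\partial_tp+\ka^{-1}\nabla p\cdot\nabla\Psi)-z\int_{\Sigma^c}\nabla p\cdot\nabla\Psi,\\
A(U,U')&=z\int_\Lambda\zeta^2ff'+z^2\int_{\RR^2}\mu^{-1}e^{-2\ka\rho}\nabla p\cdot\nabla p' .
\end{aligned}
\]
The first expression is at most $Cn_\dl(f)\enorm\Psi$ in modulus, which proves \eqref{eq:planeU}. The bound for $q$ follows by stationarity, as in Lemma \ref{lem:loc}. For the impedance model, the last paragraph of that proof applies without change.

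If $n_\dl(f)<\infty$, then $n_\dl(f-\chi_Tf)\to0$ as $T\to\infty$, which gives the extension. Since $1/2<\lam<1$, we have $n_\dl(f_*)=C\dl^\lam$. As a function of $\ka$, $q(f_*,f_*)$ is a locally uniform limit of holomorphic functions in $\Re\ka>0$. A dilation of the plane shows that replacing $\ka$ by $t\ka$, $t>0$, multiplies it by $t^{-2\lam}$. It is real at $\ka=1$, and \eqref{eq:c} follows.
\end{proof}

\subsection{Comparison of the constants}

By \eqref{eq:c}, it suffices to compare the models at $\ka=1$. For real compactly supported $f$ we then have the maximum principle
\begin{equation}\label{eq:max}
q(f,f)=\max_{\Psi\ \rm real}\Big\{2\int_\Lambda f\Psi-A(\Psi,\Psi)\Big\}-m\int_\Lambda f^2 .
\end{equation}
Let $\theta=\alpha/2$. The Leontovich model can be solved explicitly, with the following outcome.

\begin{lemma}\label{lem:profile}
There is a real function $U$, harmonic in $\Sigma^c$, symmetric about the bisector, and $H^1$ on bounded sets, such that $\partial_\nu U+m^{-1}U=f_*$ on $\Lambda$ and $|U|+r|\nabla U|=O(r^{-c})$ at infinity for some $c>0$. Its trace $V(r)$ on either ray satisfies
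\begin{equation}\label{eq:ratio}
(\tan\theta+\sqrt2)\int_0^\infty|\partial_rV|^2\,dr<\frac{0.85}m\,V(0)^2 .
\end{equation}
\end{lemma}

\begin{proof}
See Appendix \ref{app:profile}.
\end{proof}

\begin{prop}\label{pr:sign}
If $m\ge0.85$, then $c^\tr>c^\Le$ for every $\alpha\in(0,\pi)$.
\end{prop}

\begin{proof}
Let $f_T=\chi_Tf_*$, $U_T=\chi_TU$, and $V_T=\chi_TV$. Then
\[
\int_\Lambda f_T\Psi-A^\Le(U_T,\Psi)=\int_{\Sigma^c}\nabla\chi_T\cdot(\Psi\nabla U-U\nabla\Psi).
\]
The Friedrichs inequality on $\Sigma^c\cap\{T<r<2T\}$ gives $\norm{\Psi\nabla\chi_T}\le C\enorm\Psi$ for $T\ge1$. By the decay of $U$, this residual tends to zero in the dual norm. Hence $U_T$ attains the Leontovich maximum in \eqref{eq:max} up to $o(1)$ as $T\to\infty$.

Each half of $\Sigma$ is the set $\{0<t<y\tan\theta\}$ in Cartesian coordinates $(y,t)$ along and across its ray. Extend $U_T$ to it by $V_T(y)e^{-t}$. The extension is continuous across the bisector, and
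\[
\int_\Sigma|\nabla U_T|^2+U_T^2=\int_0^\infty\big(2V_T^2+|\partial_yV_T|^2\big)\big(1-e^{-2y\tan\theta}\big)\,dy .
\]
Insert the extension into \eqref{eq:max} for the transmission model, subtract the Leontovich value, and let $T\to\infty$. This gives
\[
m\,(c^\tr-c^\Le)\ge2I_0-I_1,\qquad I_0=\int_0^\infty V^2e^{-2r\tan\theta}dr,\quad I_1=\int_0^\infty|\partial_rV|^2dr .
\]
On the other hand,
\[
V(0)^2=-\int_0^\infty\partial_r\big(V^2e^{-2r\tan\theta}\big)dr\le2I_0\tan\theta+2\sqrt{I_0I_1}.
\]
If $2I_0\le I_1$, then $V(0)^2\le(\tan\theta+\sqrt2)I_1$, contrary to \eqref{eq:ratio}.
\end{proof}

\begin{prop}\label{pr:b}
If $m\ge0.85$, there is $b=b(\alpha,m)\in(0,\infty)$ with $c^b=c^\tr$.
\end{prop}

\begin{proof}
By Proposition \ref{pr:sign}, it suffices to show that $c^b\to\infty$ as $b\to0$ and that $c^b$ is continuous on $(0,\infty]$. Completing the square in \eqref{eq:max} gives
\[
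q^b(f_T,f_T)=m\int_\Lambda e^{-br}f_T^2-\min_\Psi\Big\{\norm{\nabla\Psi}_{\Sigma^c}^2+\int_\Lambda z_b^{-1}(\Psi-z_bf_T)^2\Big\}.
\]
Take for $\Psi$ the lens extension of $\zeta z_bf_T$. Since $m\le z_b\le2m$ and $r|\partial_rz_b|\le m$, the minimum is bounded independently of $b$ and $T$. Thus $c^b\ge m\int_\Lambda e^{-br}r^{2\lam-2}-C$, which tends to infinity as $b\to0$ because $\lam>1/2$.

Now let $b_0\le b_1<b_2\le\infty$, $\Delta=z_{b_2}^{-1}-z_{b_1}^{-1}\ge0$, and $W=W^{b_1}[f_T]$. By \eqref{eq:max},
\[
0\le q^{b_1}(f_T,f_T)-q^{b_2}(f_T,f_T)\le\int_\Lambda\Delta\,W^2 .
\]
By \eqref{eq:planeU} and the trace embedding on unit patches, $W-m\zeta f_T$ is bounded in $L^4(\Lambda)$, uniformly in $T$ and $b_1$. Moreover $|\zeta f_T|\le1$. Hence
\[
0\le c^{b_1}-c^{b_2}\le C\big(\norm\Delta_{L^1(\Lambda)}+\norm\Delta_{L^2(\Lambda)}\big),
\]
and continuity follows by dominated convergence.
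\end{proof}

\section{Error Estimates}\label{sec:main}

In this section $j$ and $j'$ are currents of plane waves or their complex conjugates.

\subsection{Lipschitz conductors}

\begin{theorem}\label{th:lip}
For every Lipschitz conductor, $Q^\tr(j,j')=o(\dl)$ and $Q^\Le(j,j')=o(\dl)$, uniformly over all plane waves. Consequently,
\[
\sup_{S^2}|\cF^\tr-\cF^\Le|=o(\dl),\qquad P^\bullet=\Im z\,\norm j_\G^2+o(\dl)\quad\text{for }\bullet=\tr,\Le .
\]
\end{theorem}

\begin{proof}
We first show that, for continuous $\Phi$,
\begin{equation}\label{eq:layer}
\ka\int_De^{-\ka\rho}\,\Phi(x,\nabla\rho)\,dx\longrightarrow\int_\G\Phi(y,\nu)\,dS .
\end{equation}
It suffices to work in one chart and along a sequence for which $\ka\dl$ converges. Write $x=y+\dl\tau n_0$ with $y\in\G$. Then $dx=\dl\,(n_0\cdot\nu)\,dS\,d\tau$ and $\rho\ge c\dl\tau$. If $\G$ is differentiable at $y$, the dilations of $D$ about $y$ converge to a half-space, and the dilated nearest points of $x$ converge to the orthogonal projection. Thus $\rho/\dl\to\tau\,n_0\cdot\nu$ and $\nabla\rho\to\nu(y)$ for almost every $(y,\tau)$. Dominated convergence gives \eqref{eq:layer}.

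Given $\varepsilon\in(0,1)$, choose $p,g\in C_c^\infty(B_R)^3$ with $\norm{p-j}_\G+\norm{g-j\times\nu}_\G\le\varepsilon$, and choose $p',g'$ likewise. Use the trial fields \eqref{eq:trial}. By \eqref{eq:two}, and by \eqref{eq:layer} with $2\Re\ka$ in place of $\ka$,
\[
\limsup_{\dl\to0}\dl^{-1}\eta^2\le C\big(\norm{g+\nu\times p}_\G^2+\norm{p-\nu\times g}_\G^2\big)\le C\varepsilon^2 .
\]
Furthermore, $\dv_\G(\nu\times g)=-\nu\cdot\curl g$ is bounded, and $\norm u_{H(\curl;\Om)}=O(\dl)$. Hence \eqref{eq:res} gives $\limsup\dl^{-1/2}\norm\ell_*\le C\varepsilon$. By \eqref{eq:layer} with $2\ka$,
\[
z^{-1}\cA(u,u')\to\frac12\int_\G(\nu\times p)\cdot(\nu\times p')+p\cdot p'=\int_\G j\cdot j'+O(\varepsilon).
\]
Now \eqref{eq:stat} yields $\limsup\dl^{-1}|Q^\tr(j,j')|\le C\varepsilon$. In the Leontovich model, \eqref{eq:resimp} gives the same bound for $\ell$, and $z^{-1}\cA(u,u')\to\int_\G p_T\cdot p_T'$. So $Q(j,j')=o(\dl)$ in both models.

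The forms $\dl^{-1}Q$ are uniformly bounded on $J$, so the convergence is uniform on compact subsets of $J$. Proposition \ref{pr:rep} completes the proof.
\end{proof}

The leading term is not zero. If $j=0$, the zero extension of $E_0$ is an entire solution that vanishes in $D$. Then $E_0=0$, and the plane wave would be outgoing.

\subsection{Polyhedral conductors}

When $\lam<\sigma_*$, define
\[
\cK(j,j')=\sum_{e\ \rm critical}\int_eK_eK_e'\,ds .
\]

\begin{theorem}\label{th:poly}
Let $D$ be a Lipschitz polyhedron. In each model, uniformly over all plane waves, the following hold.
\begin{itemize}
\item[\rm(i)] If $1/2<\sigma\le\lam$ and $\sigma<\sigma_*$, then $Q(j,j')=O(\dl^{2\sigma})$.
\item[\rm(ii)] If $\lam<\sigma_*$, then
\begin{equation}\label{eq:twoterm}
Z^\bullet(j,j')=z\int_\G j\cdot j'+c^\bullet\ka^{-2\lam}\,\cK(j,j')+o(\dl^{2\lam}).
\end{equation}
\end{itemize}
\end{theorem}

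\begin{proof}
Part (i) follows from Lemma \ref{lem:loc} and \eqref{eq:reg}. The fields $E_0$ form a compact set in the norm of \eqref{eq:reg}, so it suffices to prove (ii) for fixed $j,j'$.

Approximate $K_e$ and $K_e'$ within $\varepsilon$ in $L^2(e)$ by functions in $C_c^\infty(e)$. Form $Y^\sharp$ and $Y'^\sharp$ as in Proposition \ref{pr:reg}, with a common $r_1$. We take $r_1$ so small that the cylinders of radius $4r_1$ over the supports are disjoint, meet only the two adjacent faces, and have $r$ equal to the distance to their axis. Let $j^\sharp$ and $j'^\sharp$ be the corresponding currents. By Lemma \ref{lem:loc} and \eqref{eq:approx},
\[
\limsup_{\dl\to0}\dl^{-2\lam}|Q(j,j')-Q(j^\sharp,j'^\sharp)|\le C\varepsilon .
\]
It is therefore enough to prove \eqref{eq:twoterm} for $j^\sharp$ and $j'^\sharp$.

Let $w=w[j^\sharp]$, and let $u$ be the field from Lemma \ref{lem:loc}. Then $\dl^{-\lam}(w-u)$ has bounded energy, and $\dl^{-\lam}u\to0$ in $L^2(\Om)$. In $\Om$ we have $\curl\curl w=k^2w$ and $\dv w=0$. So Lemma \ref{lem:comp} applies to $\dl^{-\lam}(w-u)$. Together with $\enorm w\le C\dl^{1/2}$, it gives
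\begin{equation}\label{eq:wsmall}
\norm w_G=o(\dl^\lam),\qquad\norm w_D=O(\dl^{3/2}).
\end{equation}
Here and below, the terms on $D$ and $\Sigma$ are absent in the impedance model.

Fix a critical edge and write $x=(y,s)$ with $y\in\RR^2$, and $w=(w_\perp,w_s)$. In its cylinder, $j^\sharp=K(s)f\,e_s$ and $j'^\sharp=K'(s)f\,e_s$, where $f=\chi_{r_1}f_*$ and $K,K'\in C_c^\infty(e)$. On the disc $\mathbb D=\{|y|<4r_1\}$ define the averages
\[
\widetilde w=\int K'w_s\,ds,\qquad\widetilde w_\perp=\int(\partial_sK')\,w_\perp\,ds .
\]
Then $\nabla\widetilde w+\widetilde w_\perp=\int K'(\nabla_yw_s-\partial_sw_\perp)\,ds$ is an average of components of $\curl w$, so $\widetilde w\in H^1$. By density of smooth fields, this edge contributes $\int_\Lambda f\widetilde w$ to $Z(j^\sharp,j'^\sharp)$. Set $I=\int KK'\,ds$. Testing the equation for $w$ with $K'(s)\Phi(y)e_s$, where $\Phi\in H^1$ vanishes on $\partial\mathbb D$, gives
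\begin{equation}\label{eq:avg}
A(\widetilde w,\Phi)+\int\mu^{-1}\widetilde w_\perp\cdot\nabla\Phi-k^2\int_{\Sigma^c}\widetilde w\,\Phi=I\int_\Lambda f\Phi .
\end{equation}
Let $W=W[f]$ and $\widetilde\chi=\chi_{2r_1}(r)$. Take $\Phi=\widetilde\chi W$ in \eqref{eq:avg}, test the equation for $W$ with $\widetilde\chi\widetilde w$, and subtract. The difference of the two forms is $\int\mu^{-1}\nabla\widetilde\chi\cdot(\widetilde w\nabla W-W\nabla\widetilde w)$. Since $\nabla\widetilde\chi$ is tangent to $\Lambda$, we may integrate by parts in $\Sigma$ and in $\Sigma^c$ without boundary terms. We obtain
\[
\int_\Lambda f\widetilde w-I\int_\Lambda fW
=\int\mu^{-1}\Big(\widetilde w\,(2\nabla\widetilde\chi\cdot\nabla W+W\Delta\widetilde\chi)-\widetilde w_\perp\cdot\nabla(\widetilde\chi W)\Big)+k^2\int_{\Sigma^c}\widetilde\chi\,\widetilde w\,W .
\]
The energy estimate $\enorm W\le C\dl^{1/2}$ gives $\norm W_{H^1(\mathbb D\cap\Sigma)}\le C\dl^{1/2}$ and $\norm W_\Lambda\le C\dl$. By \eqref{eq:planeU}, $\norm{\nabla W}_{\Sigma^c}\le C\dl^\lam$, and hence $\norm W_{H^1(\mathbb D\cap\Sigma^c)}\le C\dl^\lam$. By \eqref{eq:wsmall}, the right-hand side above is $o(\dl^{2\lam})+O(\dl^2)=o(\dl^{2\lam})$.

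Summing over the critical edges gives $Q(j^\sharp,j'^\sharp)=\sum_eI\,q(f,f)+o(\dl^{2\lam})$. Finally $n_\dl(f_*-f)=O(\dl)$, so Lemma \ref{lem:plane} gives $q(f,f)=c^\bullet\ka^{-2\lam}+O(\dl^{1+\lam})$.
\end{proof}

\begin{theorem}\label{th:main}
Let $D$ be a Lipschitz polyhedron with $\lam<\sigma_*$, and let $m\ge0.85$.
\begin{itemize}
\item[\rm(i)] The Leontovich model satisfies $\sup_{S^2}|\cF^\tr-\cF^\Le|\le C\dl^{2\lam}$ and
\begin{equation}\label{eq:loss}
P^\tr-P^\Le=(c^\tr-c^\Le)\,\sin(2\lam|\arg\ka|)\,\cK(j,\bar j)\,\dl^{2\lam}+o(\dl^{2\lam}),
\end{equation}
where $c^\tr-c^\Le>0$.
\item[\rm(ii)] There are plane waves with $\cK(j,\bar j)>0$. For each of them, if $\arg\ka$ stays away from $0$, then for small $\dl$
\[
P^\tr-P^\Le\ge c\,\dl^{2\lam}\quad\text{and}\quad\sup_{S^2}|\cF^\tr-\cF^\Le|\ge c\,\dl^{2\lam},\qquad c>0 .
\]
\item[\rm(iii)] With $b=b(\alpha,m)$ from Proposition \ref{pr:b}, the corrected condition \eqref{eq:corr} satisfies, uniformly over all plane waves,
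\[
\sup_{S^2}|\cF^\tr-\cF^b|+|P^\tr-P^b|=o(\dl^{2\lam}).
\]
\end{itemize}
\end{theorem}

\begin{proof}
Parts (i) and (iii) follow from \eqref{eq:rep}, \eqref{eq:twoterm}, and Propositions \ref{pr:sign} and \ref{pr:b}. The first lower bound in (ii) follows from \eqref{eq:loss}. In each model the optical theorem gives $P^\bullet=4\pi\Im(\bar a\cdot\cF^\bullet(d))-k\norm{\cF^\bullet}_{S^2}^2$. Hence $|P^\tr-P^\Le|\le C\sup|\cF^\tr-\cF^\Le|$, which proves the second lower bound.

It remains to find a plane wave with $K_e\ne0$ on a critical edge $e$. We use a Runge argument. Let $B_0$ be a small ball centered at an interior point of $e$. With the Bessel function $J_\lam$, the field $E_*=J_\lam(kr)\sin(\lam\vartheta)\,e_s$ solves the perfect conductor equations near $\overline{B_0}$ and has a nonzero constant intensity factor.

Suppose that $\phi\in L^2(\Om\cap B_0)^3$ satisfies $\int\phi\cdot E_0=0$ for all plane waves. By reciprocity, the outgoing perfect conductor solution $v$ with source $\phi$ has zero far field. By Rellich's lemma and analyticity, $v=0$ in the connected set $\Om\setminus\overline{B_0}$. Green's formula for $v$ and $E_*$ then gives $\int\phi\cdot E_*=0$. So $E_*$ lies in the $L^2(\Om\cap B_0)$ closure of the span of the fields $E_0$. By Caccioppoli's inequality and \eqref{eq:local} below, the intensity factor of a local solution near the center of $B_0$ is continuous in this norm. It therefore cannot vanish for all $E_0$.
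\end{proof}

\begin{remark}
The number $b$ is determined by the plane problems at $\ka=1$. It does not depend on the frequency, the conductivity, or the rest of the geometry. We do not obtain it in closed form, and we do not prove a rate for the remainder in {\rm(iii)}. If $\sigma_*\le\lam$, we obtain only the upper bound of Theorem {\rm\ref{th:poly}(i)}.
\end{remark}

\section{Examples}\label{sec:ex}

\textbf{Example 1} (convex polyhedra). We show that $\sigma_*\ge\sqrt3/2$ if $D$ is convex. At a vertex, $\overline D$ cuts out a convex spherical polygon $\Pi$ lying in an open hemisphere. Let $x_0$ be the direction of the point of the convex hull of $\Pi$ nearest to the origin. Then $x_0\in\Pi\subset\{x\cdot x_0>0\}$. With $x_0$ as the north pole, $S^2\setminus\Pi$ consists of the southern hemisphere and of an initial arc of each northern meridian.

Let $\phi\in H^1(S^2\setminus\Pi)$ have mean zero on the equator. Let $a_-$ and $a_+$ be the norms of $\nabla\phi$ on the southern and northern parts. The first Dirichlet eigenvalue and the first positive Neumann eigenvalue of a hemisphere both equal $2$. Applying them to the azimuthal mean of $\phi$ and to the remainder gives $\norm\phi_{\rm south}^2\le a_-^2/2$. By conformal mapping to the disc, the trace $\phi_0$ on the equator has norm at most $a_-$.

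On each northern arc, $\phi-\phi_0$ vanishes at the equator. Extend it as a constant up to the pole and use the Dirichlet eigenvalue again. This gives $\norm\phi_{\rm north}\le a_-+a_+/\sqrt2$. Therefore
\[
\norm\phi^2\le\tfrac12a_-^2+\tfrac32(a_-^2+a_+^2)\le2\norm{\nabla\phi}^2,
\]
and $\sigma_v^2-1/4\ge1/2$, as claimed.

If $\alpha\le5\pi/6$, then $\lam\le6/7<\sqrt3/2$, so the vertex condition of Theorem \ref{th:main} holds. For a metallic cube, $\lam=2/3$. The Leontovich error is exactly of order $\dl^{4/3}$, and the error of \eqref{eq:corr} is $o(\dl^{4/3})$.

\smallskip

\textbf{Example 2} (sharp wedges). For a triangular prism with a small angle $\alpha$, Example 1 applies, and the Leontovich error has exact order $\dl^{2\pi/(2\pi-\alpha)}$. The exponent tends to $1$ as $\alpha\to0$. Hence there is no $\varepsilon>0$ for which $o(\dl)$ in Theorem \ref{th:lip} can be replaced by $O(\dl^{1+\varepsilon})$ for all Lipschitz conductors.

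\appendix
\section{Appendix}

This appendix contains the three deferred proofs: the uniform stability, the decomposition of the limit field, and the construction of the wedge profile.

\subsection{Uniform stability}\label{app:stab}

\begin{lemma}\label{lem:comp}
Let $\dl_n\to0$ and $k_n\to k$ with $\Im k_n\ge0$. Let $u_n$ be outgoing for the wavenumber $k_n$, with $\enorm{u_n}\le C$ in one of the models. Suppose that $\curl\curl u_n-k_n^2u_n\to0$ in $\mathcal D'(\Om)$ and $\dv u_n\to0$ in $H^{-1}(G)$. Then $u_n\to0$ in $L^2(G)$, and locally smoothly in $\{|x|>R\}$.
\end{lemma}

\begin{proof}
By interior estimates and the Stratton--Chu formula on $|x|=3R/2$, any subsequence has a further subsequence that converges weakly in $H(\curl;G)$, and locally smoothly in $\{|x|>R\}$, to an outgoing solution $u$ in $\Om$. Its tangential trace on $\G$ vanishes, because $\norm{u_n}_D\to0$ with bounded curl, or because $\norm{u_{n,T}}_\G\to0$. By uniqueness for the perfect conductor, $u=0$.

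By \cite[Lemma 3.5]{ABDG}, a divergence-free $L^2$ field with zero flux through each boundary component has an $H^1$ vector potential. So there is an orthogonal decomposition $u_n=\nabla q_n+h_n+\curl\phi_n$ in $L^2(G)$. Here $q_n\in H_0^1(G)$, $h_n$ lies in a fixed finite-dimensional space, and $\phi_n\in H^1(B)^3$ depends linearly and continuously on $u_n|_G$. The divergence hypothesis gives $\nabla q_n\to0$. Weak convergence gives $h_n\to0$ and $\phi_n\to0$ in $L^2(B)$.

Finally, $\norm{\curl\phi_n}_G^2=\int_Gu_n\cdot\curl\bar\phi_n$. In the impedance model, integrate by parts on $G$ and use $\norm{u_{n,T}}_{\partial G}\to0$. In the transmission model, add the integral over $D$, which is $O(\dl_n)$, and integrate by parts on $B$. In both cases the limit is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:stab}]
We first prove the bound for all outgoing solutions, with $k$ replaced by $k+i\varepsilon$, uniformly for small $\dl$ and small $\varepsilon\ge0$. If it fails, there are $\dl_n,\varepsilon_n\to0$ and solutions with $\enorm{u_n}=1$ and $\norm{\ell_n}_*\to0$. Testing with $C_c^\infty(\Om)^3$ and with $\nabla H_0^1(G)$ verifies the hypotheses of Lemma \ref{lem:comp}. Now test with $\bar u_n$ times a cutoff supported in $B$ and equal to $1$ on $B_{3R/2}$. By the lemma,
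\[
\int_B\mu^{-1}|\curl u_n|^2+\frac{\ka_n^2}m\norm{u_n}_D^2\to0,\quad\text{respectively}\quad
\norm{\curl u_n}_G^2+\int_\G z_b^{-1}|u_{n,T}|^2\to0 .
\]
All terms have arguments in $[-2\theta_0,0]$, so each tends to zero. By \eqref{eq:passive}, this contradicts $\enorm{u_n}=1$.

The bound implies uniqueness. For $\varepsilon>0$, all coefficients of $\cA$ have arguments in a compact subinterval of $(-\pi,0]$, so the Lax--Milgram lemma gives a square integrable solution. The uniform bound and the Stratton--Chu formula allow us to let $\varepsilon\to0$, which gives existence.
\end{proof}

\subsection{Proof of Proposition \ref{pr:reg}}\label{app:reg}

Write $E=E_0$ and $H=H_0$, normalized so that $\norm E_{H(\curl;\Om\cap B_{3R})}=1$. Both fields are divergence free, $\curl H=k^2E$, and $\nu\cdot H=0$ on $\G$.

\emph{Decay at a vertex.} For small $t$, the truncated cone $C_t=\Om\cap B(v,t)$ is a contractible Lipschitz domain. Split $H=\nabla\phi+X$ in $C_t$, with $X$ orthogonal to all gradients. The Friedrichs inequality \cite{ABDG} and scaling give $\norm X_{C_t}\le Ct\norm{\curl H}_{C_t}\le Ct$. The function $\phi$ is harmonic, with zero Neumann data on the faces. Separation of variables gives $\norm{\nabla\phi}_{C_{t/2}}\le2^{-\sigma_v}\norm{\nabla\phi}_{C_t}$. Hence $\norm H_{C_{t/2}}\le2^{-\sigma_v}\norm H_{C_t}+Ct$, and iteration yields
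\begin{equation}\label{eq:vertex}
\norm H_{C_t}\le Ct^{\sigma_1}\qquad\text{for every }\sigma_1<\min(\sigma_*,1).
\end{equation}

\emph{Local estimates.} Cover $\overline G$, without the vertices, by sets $\omega$ whose diameters $t$ are comparable to their distances from the vertices, with boundedly many sets of each dyadic size. Each $\omega$ is either a cylinder around a segment $e_\omega$ of an edge, whose double $\omega^*$ meets only the adjacent faces, or a ball on which $r\ge ct$ and whose double meets at most one face. Set
\[
\Theta_\omega=\norm H_{\omega^*\cap\Om}+t\norm E_{\omega^*\cap\Om}.
\]
By \eqref{eq:vertex}, $\Theta_\omega\le Ct^{\sigma_1}$. On a ball, reflection and interior regularity give $t\norm{\nabla H}_{\omega\cap\Om}\le C\Theta_\omega$. On a cylinder we claim that $H=K_e\nabla\psi_e+X$, with $K_e=0$ if $\alpha_e>\pi$, and
\begin{equation}\label{eq:local}
t^{\lam_e}\big(\norm{K_e}_{e_\omega}+t\norm{\partial_sK_e}_{e_\omega}\big)+\norm X_{\omega\cap\Om}+t\norm{\nabla X}_{\omega\cap\Om}\le C\Theta_\omega .
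\end{equation}

To prove this, rescale to $t=1$ and replace $E$ by $tE$; the coefficients stay bounded. Let $u$ be a compactly supported field in a wedge, with $\nu\cdot u=0$ or $\nu\times u=0$. After mollification in $s$, integration by parts cancels the cross terms and gives
\[
\norm{\curl u}^2+\norm{\dv u}^2=\norm{\partial_su}^2+\norm{\nabla_yu_s}^2+\norm{\curl_yu_\perp}^2+\norm{\dv_yu_\perp}^2 .
\]
Apply this to cutoffs of $E$ and $H$, and then to cutoffs of $\partial_sE$ and $\partial_sH$, which solve the same problem. It follows that $\partial_sH$, $\nabla_yH_s$, and the plane curl and divergence of both $H_\perp$ and $\partial_sH_\perp$ are bounded in $L^2$ by $C\Theta_\omega$ near $\omega$.

Next we use plane corner theory. A compactly supported field in the sector, with curl and divergence in $L^2$ and zero normal trace, is a constant multiple of $\nabla\psi_e$ plus an $H^1$ field. Both parts are bounded by the data, and the multiple is zero in a convex sector. This is the decomposition of \cite[Chapter 4]{Grisvard} applied to the Dirichlet and Neumann potentials of the field; see also \cite{CD}. Applying it to cutoffs of $H_\perp(\cdot,s)$ and $\partial_sH_\perp(\cdot,s)$ and integrating in $s$ proves \eqref{eq:local}. The factor $K_e$ is unique because $\nabla\psi_e\notin H^1$ when $\lam_e<1$.

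\emph{Summation.} Let $N_\omega(Y)^2$ be the integral in \eqref{eq:N} restricted to $\omega$. For $1/2<\sigma<1$,
\[
\frac{\dl^2r}{\dl+r}\le\dl^{2\sigma}r^{2-2\sigma},\qquad\int_0^\infty\frac{\dl^2r^{2\sigma-2}}{\dl+r}\,dr=C\dl^{2\sigma},
\]
and $\norm{r^{-\sigma}X}\le C\norm X_{H^1}$ on a unit cylinder, by the plane Sobolev embedding. With the local estimates, this gives
\begin{equation}\label{eq:Nomega}
N_\omega(H)\le C(\dl/t)^\sigma\,\Theta_\omega\le C\dl^\sigma t^{\sigma_1-\sigma},
\end{equation}
provided that $\sigma\le\lam_e$ when $\omega$ is a cylinder. Choose $\sigma_1>\sigma$ and sum the squares. The last term in \eqref{eq:N} is $O(\dl^3)$, so \eqref{eq:reg} follows.

Now let $\lam<\sigma_*$ and take $\sigma_1>\lam$. Summing \eqref{eq:local} bounds $\norm{K_e}_e$ on critical edges. The current of $Y^\sharp$ is parallel to the edges, and its surface divergence $(\partial_sK_e^\sharp)\chi_{r_1}r^{\lam-1}$ belongs to $L^2(\G)$. On a cylinder around a critical edge, $H-Y^\sharp$ is $(K_e-K_e^\sharp)\nabla\psi_e$ plus an $H^1$ field. The $H^1$ field and the $s$-derivative contribute $o(\dl^\lam)$ to $N_\omega$, so
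\[
\limsup_{\dl\to0}\dl^{-\lam}N_\omega(H-Y^\sharp)\le C\norm{K_e-K_e^\sharp}_{e_\omega}.
\]
On every other $\omega$ this limit is zero, because an exponent $\sigma>\lam$ is admissible there. Only finitely many $\omega$ meet the support of $Y^\sharp$. By \eqref{eq:Nomega} with $\sigma=\lam$, dominated convergence applies to the sum over $\omega$ and gives \eqref{eq:approx}. \qed

\subsection{Proof of Lemma \ref{lem:profile}}\label{app:profile}

If $U$ is the profile for $m=1$, then $m^\lam U(\cdot/m)$ is the profile for general $m$. So let $m=1$. As is classical for impedance wedges \cite{Mal}, we reduce the problem to a difference equation. In this subsection $\Gamma(\cdot)$ denotes Euler's function.

Let $\gamma=\pi-\theta=\pi/(2\lam)$ and $\phi(\tau)=\tau^{-1}\big(\tanh(\tau/2)-\tanh(\lam\tau/2)\big)$. For $t,c>0$ one has the classical integral $\int_0^\infty\tau^{-1}\tanh(c\tau)\cos(t\tau)\,d\tau=\log\coth(\pi t/4c)$. By analytic continuation,
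\[
\int_0^\infty\phi(\tau)\cosh(\xi\tau)\,d\tau=\log\frac{\tan\gamma\xi}{\tan(\pi\xi/2)},\qquad|\Re\xi|<\lam .
\]
For $-\lam<\Re\xi<1+\lam$, define
\[
F(\xi)=\exp\int_0^\infty\phi(\tau)\frac{\sinh((\xi-\frac12)\tau)}{2\sinh(\tau/2)}\,d\tau,\qquad
M(\xi)=\frac{\Gamma(\xi)\cos(\pi\xi/2)}{\sin\pi(\xi+\lam)}\,F(\xi).
\]
Then $F(\xi+1)/F(\xi)=\tan\gamma\xi/\tan(\pi\xi/2)$, $F(0)^2=\lam$, and $|F(\frac12+it)|=1$. The exponent defining $F$ is $O(\log(2+|\Im\xi|))$ in closed substrips, so $M$ decays exponentially there. The poles of $M$ in the strip are $0$, $1-\lam$, and $2-\lam$, and
\begin{equation}\label{eq:diff}
M(\xi+1)=\xi\tan(\gamma\xi)\,M(\xi).
\end{equation}

Use polar coordinates in which $\Sigma^c=\{|\varphi|<\gamma\}$. Fix $0<c<1-\lam$ and set
\[
U_1(r,\varphi)=\frac1{2\pi i}\int_{\Re\xi=c}M(\xi)\,r^{-\xi}\,\frac{\cos\xi\varphi}{\cos\xi\gamma}\,d\xi .
\]
This function is real, harmonic, and symmetric, and it has the required decay. By \eqref{eq:diff}, $-\partial_\nu U_1$ equals $(2\pi i)^{-1}\int M(\xi)r^{-\xi}d\xi$ over the line $\Re\xi=c+1$. The residue theorem gives, on $\Lambda$,
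\[
\partial_\nu U_1+U_1=A_0\,r^{\lam-1},\qquad A_0=\pi^{-1}\Gamma(1-\lam)\sin(\pi\lam/2)F(1-\lam)>0 .
\]
We take $U=U_1/A_0$. Since \eqref{eq:ratio} is homogeneous, we may verify it for the trace $V$ of $U_1$.

Moving the contour to $\Re\xi=-1/2$ shows that $|\nabla U_1|=O(r^{-1/2})$, so $U_1$ is $H^1$ near the tip. It also shows that $V(0)=F(0)/\sin\pi\lam$. Put
\[
x=\pi\lam-\frac\pi2=\frac{\pi\theta}{2(\pi-\theta)}\in\Big(\frac\theta2,\frac\pi2\Big),
\]
so that $V(0)^2=\lam/\cos^2x$ and $|M(\frac12+it)|^2=\frac\pi2\,(\sin^2x+\sinh^2\pi t)^{-1}$. Plancherel's theorem for $\xi M(\xi)$ on $\Re\xi=-1/2$, together with \eqref{eq:diff}, gives
\[
\int_0^\infty|\partial_rV|^2dr=\frac14\int_\RR\frac{\sin^2(\theta/2)+\sinh^2\gamma t}{\sin^2x+\sinh^2\pi t}\cdot\frac{dt}{\cos^2(\theta/2)+\sinh^2\gamma t}.
\]
The first fraction is at most $1$. The substitution $\tau=\tanh\gamma t$ shows that the second has integral $2\theta/(\gamma\sin\theta)$. Therefore
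\[
\varrho:=\frac1{V(0)^2}\int_0^\infty|\partial_rV|^2dr\le\frac{\theta\cos^2x}{\pi\sin\theta}.
\]
Since $x>\theta/2$, we get $\varrho\le\pi^{-1}(\theta/2)\cot(\theta/2)\le1/\pi$. By concavity of the sine,
\[
\cos x=\sin\Big(\frac\pi{\pi-\theta}\Big(\frac\pi2-\theta\Big)\Big)\le\frac\pi{\pi-\theta}\cos\theta,
\]
and hence
\[
\varrho\tan\theta\le\frac\theta{\pi-\theta}\cos x=\frac2\pi\,x\cos x\le\frac2\pi\,x\Big(\frac\pi2-x\Big)\le\frac\pi8 .
\]
Thus $(\tan\theta+\sqrt2)\,\varrho\le\pi/8+\sqrt2/\pi<0.85$, which is \eqref{eq:ratio}. \qed

\end{document}
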